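\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\E{\mathbb E}
\def\LL{\mathcal L}
\def\dd{\,\mathrm{d}}
\def\TV{\mathrm{TV}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\large\textbf{Equidistribution of random walks on compact Hausdorff groups:\\ comparison with independent samples}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} discrepancy, empirical process, law of the iterated logarithm, central limit theorem, stopping rule, Poisson equation}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 60G50, 60B15, 60F15}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

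\begin{abstract}
Consider a random walk on a compact Hausdorff group whose step distribution $\nu$ is adapted and has a nonsingular convolution power. We prove that its discrepancy with respect to any countable family of test functions with integrable envelope obeys every concave, regularly varying almost sure bound that holds for independent Haar distributed points, up to a factor depending only on $\nu$. The case of one bounded function extends a theorem of Borda to nonmetrizable groups, answering a question of his. The comparison can be reversed if and only if $\nu$ is not concentrated on a coset of a proper $\sigma$-compact subgroup. Without that condition, we determine the almost sure order of the discrepancy through the Poisson equation. We also characterize the walks for which either comparison holds in mean at all times, and those for which the central limit theorem never degenerates.
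\end{abstract}

\section{Introduction}

Let $\mu$ be the Haar probability measure of a compact Hausdorff group $G$, and let $\nu$ be a regular Borel probability measure on $G$. Independent steps $X_1,X_2,\dots$ with law $\nu$ define the random walk $S_k=X_1X_2\cdots X_k$. Call $\nu$ \emph{adapted} if no proper closed subgroup has full $\nu$-measure, and \emph{strictly aperiodic} if no coset of a proper closed normal subgroup has. Call it \emph{spread out} if some convolution power $\nu^{*k}$ is not singular with respect to $\mu$. These notions govern the law of a single position $S_k$; see Anoussis and Gatzouras \cite{AG}, and \cite{B1} for the history.

\begin{thmletter}\label{thmA}
We have $\|\nu^{*k}-\mu\|_{\TV}\to0$ if and only if $\nu$ is adapted, strictly aperiodic and spread out.
\end{thmletter}

The empirical distribution of $S_1,\dots,S_N$ on metrizable groups was studied by Berger and Evans \cite{BE} for continuous test functions, and by Borda \cite{B1} for Borel ones. Consider the following properties, each required for every bounded Borel function $f:G\to\mathbb R$ with $\int f\dd\mu=0$.
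\begin{itemize}
\item[] (LLN) $\sum_{k=1}^Nf(S_k)=o(N)$ almost surely (a.s.).
\item[] (LIL) $\sum_{k=1}^Nf(S_k)=O(\sqrt{N\log\log N})$ a.s.
\item[] (CLT) Unless $f=0$ $\mu$-a.e., $N^{-1/2}\sum_{k=1}^Nf(S_k)$ converges in distribution to a centered normal law of positive variance.
\end{itemize}

\begin{thmletter}[Borda \cite{B1}]\label{thmB}
Let $G$ be metrizable. Each of (LLN) and (LIL) holds if and only if $\nu$ is adapted and spread out. If $\nu$ is central, that is, conjugation invariant, then (CLT) holds if and only if $\nu$ is adapted, strictly aperiodic and spread out.
\end{thmletter}

\noindent Borda left open whether metrizability is needed, and the sequel \cite{B2} also assumes it. We remove both metrizability and centrality. Our main aim, however, is to show that (LLN) and (LIL) are instances of one inequality, which holds uniformly over arbitrary families of test functions.

Let $\LL$ be the set of finite or infinite sequences $f=(f_1,f_2,\dots)$ of real Borel functions of $\mu$-mean zero such that $\|f(x)\|=\sup_i|f_i(x)|$ is everywhere finite and $\mu$-integrable. For example, if $f_i=I_{B_i}-\mu(B_i)$, then $N^{-1}\|\sum_{k=1}^Nf(S_k)\|$ is the discrepancy of the walk with respect to the sets $B_i$. A \emph{norming function} is a concave increasing bijection $a$ of $[0,\infty)$ which is regularly varying at infinity with an index $\gamma\in(0,1]$. For large $t$ one may take $a(t)=t$, $t/\log t$, $t^{1/p}$ with $p>1$, or $\sqrt{2t\log\log t}$. With $U_1,U_2,\dots$ independent of law $\mu$, put
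\[
\Lambda^\nu_a(f)=\limsup_{N\to\infty}\frac{\|\sum_{k=1}^Nf(S_k)\|}{a(N)},\qquad
\Lambda_a(f)=\limsup_{N\to\infty}\frac{\|\sum_{k=1}^Nf(U_k)\|}{a(N)} .
\]
The second quantity is a.s.\ a constant in $[0,\infty]$.

\begin{thm}\label{thm1}
Let $G$ be a compact Hausdorff group. These conditions are equivalent.
\begin{enumerate}
\item[(i)] $\nu$ is adapted and spread out.
\item[(ii)] (LLN) holds.
\item[(iii)] (LIL) holds.
\item[(iv)] There is a constant $C$ such that $\Lambda_a^\nu(f)\le C\Lambda_a(f)$ a.s.\ for every $f\in\LL$ and every norming function $a$.
\end{enumerate}
\end{thm}

Through (iv), the strong laws and the bounded laws of the iterated logarithm for independent vectors \cite[Chapters 7 and 8]{LT} pass to the walk with their hypotheses unchanged.

The closest earlier results come from the theory of Markov chains and mixing sequences. Nobel and Dembo \cite{ND} proved that uniform laws of large numbers pass from independent to absolutely regular sequences; this corresponds to $a(t)=t$ and $\Lambda_a(f)=0$. Chen \cite{Ch} used regeneration to study the central limit theorem and the law of the iterated logarithm for real and vector valued functionals of ergodic chains. In particular, we claim no novelty for the limit theorems for a single square integrable function on a metrizable group. Uniform limit theorems for chains are also known under entropy conditions (Levental \cite{Le}, Tsai \cite{Ts}) and under smoothness conditions on the norm (Cuny \cite{Cu}). Nothing of either kind is assumed in (iv).

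Perhaps unexpectedly, a walk can be distributed much \emph{better} than an independent sample over some families. The next theorem says exactly when this cannot happen.

\begin{thm}\label{thm2}
Let $G$ be a compact Hausdorff group. These conditions are equivalent.
\begin{enumerate}
\item[(i)] $\nu$ is spread out, and is not concentrated on a coset of a proper $\sigma$-compact subgroup.
\item[(ii)] For every $f\in\LL$ and every norming function $a$, we have $\Lambda^\nu_a(f)=0$ a.s.\ if and only if $\Lambda_a(f)=0$.
\item[(iii)] There is a constant $C$ such that $C^{-1}\Lambda_a(f)\le\Lambda_a^\nu(f)\le C\Lambda_a(f)$ a.s.\ for every $f\in\LL$ and every norming function $a$.
\end{enumerate}
\end{thm}

For the central limit theorem the relevant subgroups are the closed ones.

\begin{thm}\label{thm3}
Let $G$ be a compact Hausdorff group. Then (CLT) holds if and only if $\nu$ is spread out, and is not concentrated on a coset of a proper closed subgroup.
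\end{thm}

\noindent For central $\nu$ this is the condition of Theorem \ref{thmB}, so both parts of Borda's question have a positive answer. In general the conditions in Theorems \ref{thmA}, \ref{thm3} and \ref{thm2} are successively strictly stronger; examples are given at the end of Section \ref{secmain}.

The proofs rest on splitting the path of the walk into countably many sequences, each of them independent and Haar distributed, whose densities decay geometrically.

\section{Results}

\subsection{Preliminaries}

We regard $G$-valued random variables as measurable for the Baire $\sigma$-algebra, the one generated by the continuous functions. This is the weakest reading of our hypothesis on the steps, and it makes multiplication measurable. Finite Baire measures are identified with their regular Borel extensions. Open $\sigma$-compact sets are Baire, and Baire measures are outer regular with respect to them.

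Haar measure is completion regular (Kakutani--Kodaira, see \cite[\S64]{Ha}): every Borel function agrees with a Baire function outside a Baire set of Haar measure zero. We use Baire versions whenever a function is evaluated at a \emph{uniform} variable, that is, one with law $\mu$. Probability spaces are complete, and are enlarged when convenient. Should the sums in (CLT) be nonmeasurable, convergence in distribution is understood with outer probabilities.

Throughout, $U$ is uniform and independent of the steps. We often use that the product, in either order, of a uniform variable and a function of independent data is uniform and independent of those data; cf.\ Schatte \cite{Sc} and \cite[Lemma 1]{B1}. We write $1$ for the identity of $G$, $\delta=\delta_1$ for the Dirac measure there, and $\lambda$ for the law of $X_1^{-1}X_2$. This measure is symmetric, and $\lambda(B)=\int\nu(xB)\dd\nu(x)$ for Borel sets $B$. Hence for a Borel subgroup $H$,
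\begin{equation}\label{coset}
\lambda(H)=1\iff \nu(bH)=1\text{ for some }b\in G.
\end{equation}
Right cosets are left cosets of conjugate subgroups, so they need no separate treatment.

A \emph{random vector} $\xi$ is a sequence of real random variables whose supremum norm $\|\xi\|$ is integrable. Expectations are taken coordinatewise. If $\xi_1,\xi_2,\dots$ are independent copies of $\xi$, let
\[
\Lambda_a(\xi)=\limsup_{N\to\infty}\frac{\|\xi_1+\dots+\xi_N\|}{a(N)},\qquad
\Phi_N(\xi)=\E\max_{n\le N}\|\xi_1+\dots+\xi_n\| .
\]
In these two symbols a function $f$ on $G$ stands for $f(U)$, and a function $h$ on $G\times G$ for $h(U,X_1)$.

The inverse $A$ of a norming function $a$ is convex and regularly varying with index $1/\gamma$. The theorems of Potter and Karamata \cite[Section 1.5]{BGT} give the following bounds, where the constants implied by $\ll$ depend on $a$ and $p$ only:
\begin{gather}
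\frac{a(n)}{a(N)}\ll\Big(\frac nN\Big)^{\gamma/2}\quad(n=0,1,\dots,N),\qquad \sum_{i=1}^n\frac{a(i)}i\ll a(n),\label{potter}\\
\sum_{i\ge1:\,a(i)<y}\Big(\frac y{a(i)}\Big)^p\ll A(y)\qquad\text{if }0<p<1/\gamma,\label{kar1}\\
\sum_{i\ge1}\min\Big(1,\frac y{a(i)}\Big)^2\ll1+A(y)\qquad\text{if }\gamma>1/2.\label{kar2}
\end{gather}
For each $t>0$, the series $\sum_i\Pr(\|\xi\|>ta(i))$ converges if and only if $\E A(\|\xi\|)<\infty$. So the Borel--Cantelli lemmas give the following for identically distributed $\xi_i$.
\begin{itemize}
\item[(BC)] If $\E A(\|\xi_1\|)<\infty$, then $\|\xi_i\|=o(a(i))$ a.s. If the $\xi_i$ are independent and $\|\xi_i\|=O(a(i))$ a.s., then $\E A(\|\xi_1\|)<\infty$.
\end{itemize}

For a finite signed measure $\theta$ let $T_\theta f(u)=\int f(ux)\dd\theta(x)$. These operators act on $\LL$ modulo $\mu$-null functions, and $T_\theta T_{\theta'}=T_{\theta*\theta'}$. We write $P=T_\nu$ and $\|\theta\|_{\TV}=|\theta|(G)$.

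\begin{lem}\label{doeblin}
Let $\nu$ be adapted and spread out. Then for some $m\ge1$ there is a convex combination $\kappa=\sum_{k=1}^mc_k\nu^{*k}$ with $\kappa\ge\mu/2$. Moreover, there is a finite signed measure $\zeta$ with $\zeta*(\delta-\nu)=(\delta-\nu)*\zeta=\delta-\mu$.
\end{lem}

\begin{proof}
The measure $\theta=(\nu+\nu^{*2})/2$ is adapted and spread out. If $\theta(bH)=1$ with $H$ closed and normal, then $bH=b^2H$, so $b\in H$ and $H=G$. Thus Theorem \ref{thmA} applies to $\theta$. For large $n$, the measure $\theta^{*n}$ therefore dominates a measure with density $w$, where $0\le w\le1$ and $\int w\dd\mu\ge3/4$. As $st\ge s+t-1$ on $[0,1]^2$, we have $w*w\ge1/2$. Take $\kappa=\theta^{*2n}$.

Write $\kappa=(\mu+\kappa')/2$. Then $\kappa^{*n}-\mu=2^{-n}(\kappa'^{*n}-\mu)$ has norm at most $2^{1-n}$. Put
\[
\beta=\sum_{k=1}^mc_k(\delta+\nu+\dots+\nu^{*(k-1)}),\qquad \zeta=\beta*\sum_{n\ge0}(\kappa^{*n}-\mu).
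\]
All these measures commute and $(\delta-\nu)*\beta=\delta-\kappa$, so the second claim follows by telescoping.
\end{proof}

For adapted, spread out $\nu$ we fix $\kappa$ with the least possible $m=m(\nu)$, and a corresponding $\zeta$. Given $f\in\LL$, the function $g=T_\zeta f$ is the a.e.\ unique solution in $\LL$ of the Poisson equation $g-Pg=f$. Define
\[
Df(u,x)=g(ux)-Pg(u).
\]
This is the martingale increment of Gordin and Lif\v sic \cite{GL}.

\subsection{The main theorems}\label{secmain}

Our first result reduces the almost sure behavior of any family along any adapted, spread out walk to that of \emph{independent} copies of $Df(U,X_1)$.

\begin{thm}\label{thm4}
Let $\nu$ be adapted and spread out, let $f\in\LL$, and let $a$ be a norming function with index $\gamma$ and inverse $A$. Then $\Lambda_a^\nu(f)$ is a.s.\ constant, and the following hold.
\begin{enumerate}
\item[(i)] $\Lambda_a^\nu(f)\le16\sqrt m\,\Lambda_a(f)$.
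\item[(ii)] If $\int A(\|f\|)\dd\mu=\infty$, then $\Lambda_a^\nu(f)=\infty$.
\item[(iii)] If $\int A(\|f\|)\dd\mu<\infty$, then
\[
\frac1{18m^\gamma}\,\Lambda_a(Df)\le\Lambda_a^\nu(f)\le\frac{8m^{1-\gamma}}{\gamma}\,\Lambda_a(Df).
\]
\end{enumerate}
\end{thm}

For a single function $f$ put $\sigma(f)^2=\E\,Df(U,X_1)^2\in[0,\infty]$. This is finite whenever $f\in L^2(\mu)$.

\begin{cor}\label{cor}
Let $\nu$ be adapted and spread out, and let $f:G\to\mathbb R$ be an integrable Borel function of mean zero.
\begin{enumerate}
\item[(i)] For $1\le p<2$, we have $\sum_{k=1}^Nf(S_k)=o(N^{1/p})$ a.s.\ if and only if $f\in L^p(\mu)$.
\item[(ii)] Almost surely,
\[
\limsup_{N\to\infty}\frac{|\sum_{k=1}^Nf(S_k)|}{\sqrt{2N\log\log N}}=
\begin{cases}\sigma(f)&\text{if }\int f^2/\log\log(|f|+3)\dd\mu<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{cor}

\noindent The corresponding results of \cite{B1} assume $\sup_c\E|f(cX_1)|^p<\infty$, lose logarithmic factors in (i), and need $p>2$ in (ii).

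\begin{remark}
The order $\sqrt m$ in Theorem \ref{thm4} (i) is optimal on every nontrivial group. For $\nu=(1-1/n)\delta+\mu/n$ we have $m\le n$ and $g=nf$, whence $\sigma(f)^2=(2n-1)\int f^2\dd\mu$.
\end{remark}

Next we ask for comparisons which are uniform in $N$. We start the walk from $U$, so that null sets play no role, and let
\[
\Phi_N^\nu(f)=\E\max_{n\le N}\Big\|\sum_{k=1}^nf(US_k)\Big\| .
\]

\begin{thm}\label{thm6}
Let $\nu$ be adapted and spread out.
\begin{enumerate}
\item[(i)] There is a constant $C$ with $\Phi_N^\nu(f)\le C\Phi_N(f)$ for all $f\in\LL$ and $N\ge1$ if and only if some $\nu^{*k}$ has a bounded density.
\item[(ii)] There is a constant $C$ with $\Phi_N(f)\le C\Phi^\nu_N(f)$ for all $f\in\LL$ and $N\ge1$ if and only if $\nu$ is not concentrated on a coset of a proper $\sigma$-compact subgroup.
\end{enumerate}
\end{thm}

\begin{remark}
If $\lambda$ is spread out, then a $\sigma$-compact subgroup carrying $\lambda$ has positive Haar measure, so it is open and closed by the Steinhaus theorem. By \eqref{coset}, the conditions in Theorems \ref{thm2} and \ref{thm3} then coincide. This covers nonsingular $\nu$, and also central, spread out $\nu$. In the central case the closed subgroup generated by the support of $\lambda$ is normal, so both conditions agree with that of Theorem \ref{thmA}.

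In general the three conditions differ. The uniform law on the coset $(13)\langle(12)\rangle$ of $\mathrm{Sym}(3)$ satisfies that of Theorem \ref{thmA}, but not that of Theorem \ref{thm3}.

Now let $G=\prod_{n\ge2}\mathrm{Sym}(n^2)$. Let $K=\prod_nK_n$ be a product of point stabilizers, with Haar measure $\mu_K$, and choose $b=(b_n)$ with $b_n\notin K_n$ for all $n$. Since $K_nb_nK_n$ is the complement of $K_n$, the measure $\mu_K*\delta_b*\mu_K$ is uniform on a set of Haar measure $\prod_n(1-n^{-2})=1/2$. Let $\rho$ be a discrete probability measure whose atoms are exactly the elements with finitely many nontrivial coordinates. Then $\nu=\delta_b*\mu_K*\rho$ has full support and $\nu^{*2}$ is nonsingular, so (CLT) holds. But $\nu(bH)=1$ for the proper $\sigma$-compact subgroup $H=\{x:x_n\in K_n\text{ for all large }n\}$.
\end{remark}

\section{Maximal estimates}

A sequence $(Y_i)$ is \emph{$1$-dependent} if $(Y_i)_{i\le k}$ and $(Y_i)_{i\ge k+2}$ are independent for each $k$. Fix a norming function $a$. The first lemma adapts the stopping argument of Hoffmann-J\o rgensen \cite{HJ}.

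\begin{lem}\label{maxlem}
Let $Y_1,Y_2,\dots$ be a stationary, $1$-dependent sequence of random vectors such that $M=\sup_n\|Y_1+\dots+Y_n\|/a(n)$ is a.s.\ finite. Define $M'$ in the same way from $Y_i'=Y_iI_{\{\|Y_i\|\le a(i)\}}$. Then $\E A(\|Y_1\|)$, $\E M'$ and $\E\sqrt M$ are finite.
\end{lem}

\begin{proof}
The vectors $Y_{2i}$ are independent and $\|Y_{2i}\|\le4Ma(i)$. By (BC) we get $\E A(\|Y_1\|)<\infty$, and then $Y_i'=Y_i$ for all large $i$ a.s. So $M'<\infty$ a.s.

Let $s,t>0$, and let $T$ be the first $n$ with $\|\sum_{i\le n}Y_i'\|>sa(n)$. Suppose $\|\sum_{i\le n}Y'_i\|>(s+2t+2)a(n)$ for some $n$. Then $T\le n$. The terms before $T$ contribute at most $sa(n)$, and any single term at most $a(n)$. Hence $n\ge T+2$ and $\|\sum_{i=T+2}^nY_i'\|>2ta(n)$. For fixed $k$, the event that $\|\sum_{i=k+2}^nY_i'\|>2ta(n)$ for some $n$ is independent of $\{T=k\}$, and implies $M'>t$. Summing over $k$, we obtain
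\[
\Pr(M'>s+2t+2)\le\Pr(M'>s)\Pr(M'>t).
\]
Choosing $t$ with $\Pr(M'>t)\le1/2$ and iterating shows that $M'$ has an exponential tail. Finally, by \eqref{kar1} with $p=1/2$,
\[
\E\sqrt M\le\E\sqrt{M'}+\sum_i\E\Big(\frac{\|Y_i-Y_i'\|}{a(i)}\Big)^{1/2}<\infty.\qedhere
\]
\end{proof}

\begin{lem}\label{condlem}
Let $(Y_i)$ be a stationary, $1$-dependent sequence of random vectors. Let $\Xi_i$ be random elements such that the pairs $(Y_i,\Xi_i)$ are identically distributed, and each $(Y_i,\Xi_i)$ is independent of $(\Xi_j)_{j\ne i}$. Put $\xi=\E(Y_1\mid\Xi_1)$. Then
\[
\Phi_N(\xi)\le\E\max_{n\le N}\|Y_1+\dots+Y_n\|.
\]
If $\limsup_n\|Y_1+\dots+Y_n\|/a(n)\le c$ a.s.\ for a finite constant $c$, then $\Lambda_a(\xi)\le c$.
\end{lem}

\begin{proof}
Let $\mathcal G=\sigma(\Xi_1,\Xi_2,\dots)$. For functions of $Y_i$, conditioning on $\mathcal G$ is the same as conditioning on $\Xi_i$. So the vectors $\E(Y_i\mid\mathcal G)$ are independent copies of $\xi$, and Jensen's inequality gives the first claim.

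For the second, Lemma \ref{maxlem} and the conditional reverse Fatou lemma, with majorant $M'$, yield
\[
\limsup_n\frac1{a(n)}\Big\|\sum_{i\le n}\E(Y_i'\mid\mathcal G)\Big\|\le c\quad\text{a.s.}
\]
It remains to show that the independent variables $\eta_i=\E(\|Y_i-Y_i'\|\mid\Xi_i)$ satisfy $\sum_{i\le n}\eta_i=o(a(n))$ a.s. If $\gamma<1$, then $\sum_i\E\eta_i/a(i)<\infty$ by \eqref{kar1} with $p=1$, and Kronecker's lemma applies.

Let $\gamma=1$. We have $\eta_i\le\bar\eta_i:=\E(\|Y_i\|\mid\Xi_i)$, and $\E A(\bar\eta_1)<\infty$ by convexity. By (BC), a.s.\ $\eta_i$ eventually equals $\hat\eta_i:=\min(\eta_i,a(i))$. By \eqref{kar2}, $\sum_i\E\hat\eta_i^2/a(i)^2<\infty$, so Kolmogorov's criterion gives $\sum_{i\le n}(\hat\eta_i-\E\hat\eta_i)=o(a(n))$ a.s. Since $A(y)/y$ is nondecreasing,
\[
\E\hat\eta_i\le\frac{a(i)}i\,\E\big(A(\|Y_1\|)I_{\{\|Y_1\|>a(i)\}}\big)=o\big(a(i)/i\big).
\]
By \eqref{potter}, these means sum to $o(a(n))$.
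\end{proof}

Let $\Theta$ denote either $\Lambda_a$ or $\Phi_N$. It depends only on the law of its argument, and it is subadditive and homogeneous. By Lemma \ref{condlem} for independent pairs, it does not increase under conditional expectation. If $R$ has law $\theta$ and is independent of $U$, then $T_\theta f(U)=\E(f(UR)\mid U)$. Using the Jordan decomposition, we conclude that for every finite signed measure $\theta$,
\begin{equation}\label{contr}
\Theta(T_\theta f)\le\|\theta\|_{\TV}\,\Theta(f).
\end{equation}

\section{Decomposition into independent variables}\label{secdec}

In this section $\nu$ is adapted and spread out. A \emph{uniform rule} is an a.s.\ finite random integer $\tau\ge1$ such that $S_\tau$ is uniform and $\{\tau\le j\}\in\sigma(\omega,X_1,\dots,X_j)$ for all $j$. Here $\omega$ is an auxiliary variable independent of $U$ and of the steps. Such rules are familiar for finite chains from Aldous and Diaconis \cite{AD} and Lov\'asz and Winkler \cite{LW}. We do not require $\tau$ and $S_\tau$ to be independent, and for this reason periodic walks need no special treatment.

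\begin{lem}\label{rule}
(i) There is a uniform rule with $m\le\E\tau\le3m$ and $\Pr(\tau>j)\le4\cdot2^{-j/m}$ for all $j\ge0$.

(ii) If some $\nu^{*k}$ has a bounded density, then there is a bounded uniform rule.
\end{lem}

\begin{proof}
(i) Let $r=\mathrm d(\mu/2)/\mathrm d\kappa\in[0,1]$. Take $m$ steps, and then proceed in rounds. In each round choose $k$ with probability $c_k$ and take $k$ steps; if their product is $y$, stop with probability $r(y)$. A round has at most $m$ steps and is the last one with probability $1/2$, which gives the bounds on $\tau$. The law of $S_\tau$ is $\sum_{l\ge0}\nu^{*m}*(\kappa-\mu/2)^{*l}*(\mu/2)=\mu$.

(ii) Let $\theta=\nu^{*k}*\kappa^{*n}$, so that $\theta-\mu=\nu^{*k}*(\kappa^{*n}-\mu)$. For large $n$, both $\theta-\mu$ and $(\theta-\mu)*\zeta$ have densities of absolute value at most $1/4$. Then $\chi=\mu/2+(\theta-\mu)*\zeta$ satisfies
\[
0\le\chi\le\theta,\qquad \chi-\chi*\nu=\theta-\mu .
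\]
After a bounded random number of steps, chosen independently of the walk, the position has law $\theta$. If that position is $y$, take one more step with probability $(\mathrm d\chi/\mathrm d\theta)(y)$, and stop. The final position has law $\theta-\chi+\chi*\nu=\mu$.
\end{proof}

Apply a uniform rule repeatedly, each time to the unused steps and with a fresh copy of $\omega$. This gives times $0=\tau_0<\tau_1<\cdots$. The words $W_i=(X_{\tau_i+1},\dots,X_{\tau_{i+1}})$, $i\ge0$, are independent and identically distributed (i.i.d.), and the product of the letters of each word is uniform. With $S_0=1$, set
\[
Z_k=US_k,\quad V_i=Z_{\tau_i},\quad \Gamma_i=(V_i,W_i),\quad \ell_i=\tau_{i+1}-\tau_i,\quad q_j=\Pr(\tau>j).
\]
The nonnegative integers are partitioned into the random sets
\[
J_{s,j}=\{\tau_i+j:\ i\equiv s\ (\mathrm{mod}\ 2),\ \ell_i>j\},\qquad s\in\{0,1\},\ j\ge0.
\]
Those with $q_j=0$ are a.s.\ empty, and we discard them.

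\begin{lem}\label{cycles}
The sequence $(\Gamma_i)_{i\ge0}$ is stationary and $1$-dependent. For fixed $s$ and $j$, the pairs $(Z_k,X_{k+1})$, $k\in J_{s,j}$, listed in increasing order of $k$, are i.i.d.\ with law $\mu\otimes\nu$.
\end{lem}

\begin{proof}
The $\sigma$-algebra $\mathcal P_i=\sigma(U,W_0,\dots,W_{i-1})$ determines $\Gamma_0,\dots,\Gamma_{i-1}$ and $V_i$. Since $V_i^{-1}V_{i+1}$ is uniform and independent of $\mathcal P_i$, so is $V_{i+1}$. The words $W_{i+1},W_{i+2},\dots$ are independent of $(\mathcal P_i,V_{i+1})$. Hence $(\Gamma_{i+1},\Gamma_{i+2},\dots)$ is independent of $\mathcal P_i$, and has the law of $(\Gamma_0,\Gamma_1,\dots)$.

In particular, the $\Gamma_i$ with $i\equiv s$ are i.i.d. For the second claim it therefore suffices to find the law of $(US_j,X_{j+1})$ given $\tau>j$. This event is independent of $X_{j+1}$, and $US_j$ is uniform and independent of $(\omega,X_1,X_2,\dots)$. So the law is $\mu\otimes\nu$.
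\end{proof}

Unless stated otherwise, we use the rule of Lemma \ref{rule} (i). For a vector valued function $h$ on $G\times G$ with $\E\|h(U,X_1)\|<\infty$, write
\[
\Sigma_N(h)=\sum_{k=0}^{N-1}h(Z_k,X_{k+1}).
\]
A function on $G$ is viewed as a function of the first variable. For $f\in\LL$, the Poisson equation gives
\begin{equation}\label{mart}
\Sigma_N(f)=g(Z_0)-g(Z_N)+\Sigma_N(Df)\quad\text{a.s.}
\end{equation}

Every shift invariant event of the stationary sequence $(Z_k)$ is a tail event of $(\Gamma_i)$, hence trivial by $1$-dependence. Thus $(Z_k)$ is ergodic, and
\[
\Lambda_a^\nu(h):=\limsup_N\|\Sigma_N(h)\|/a(N)
\]
is a.s.\ constant. For $f\in\LL$ this agrees with the definition in the Introduction. Indeed, $(S_{\tau+k})_{k\ge0}$ has the law of $(Z_k)_{k\ge0}$, and the terms before time $\tau$ do not affect the limsup. Note also that $(S_{\tau+k})_{k\ge0}$ a.s.\ avoids the Baire null set outside which $f$ equals its Baire version. This is all that is needed to handle Borel functions on nonmetrizable groups.

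\begin{prop}\label{upper}
We have $\Lambda_a^\nu(h)\le8\gamma^{-1}m^{1-\gamma}\Lambda_a(h)$.
\end{prop}

\begin{proof}
Assume $\Lambda_a(h)<\infty$. Let $n_{s,j}(N)=|J_{s,j}\cap[0,N)|$ and
\[
t_{s,j}(N)=\frac1{a(N)}\Big\|\sum_{k\in J_{s,j},\,k<N}h(Z_k,X_{k+1})\Big\|,
\]
so that $\|\Sigma_N(h)\|/a(N)\le\sum_{s,j}t_{s,j}(N)$. The strong law for the words gives $n_{s,j}(N)/N\to q_j/(2\E\tau)$ a.s. By Lemma \ref{cycles} and regular variation,
\begin{equation}\label{termwise}
\limsup_Nt_{s,j}(N)\le\Big(\frac{q_j}{2\E\tau}\Big)^\gamma\Lambda_a(h)\quad\text{a.s.}
\end{equation}

To sum these bounds we need a majorant. Let $c=1/(2m)$. As $\E e^{c\tau}<\infty$, the variable $Q=\sup_NN^{-1}\sum_{i<N}e^{c\ell_i}$ is a.s.\ finite. Since $\tau_i\ge i$,
\[
n_{s,j}(N)\le|\{i<N:\ell_i>j\}|\le Qe^{-cj}N.
\]
Let $M_{s,j}$ be the variable $M$ of Lemma \ref{maxlem} for the i.i.d.\ sequence $h(Z_k,X_{k+1})$, $k\in J_{s,j}$. By \eqref{potter},
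\[
\sup_Nt_{s,j}(N)\ll Q^{\gamma/2}e^{-c\gamma j/2}M_{s,j}.
\]
The $M_{s,j}$ have a common law, and $\E\sqrt{M_{s,j}}<\infty$. Hence the square root of $\sum_{s,j}e^{-c\gamma j/2}M_{s,j}$ is integrable, and the series converges a.s. We may therefore sum \eqref{termwise} over $s$ and $j$. Since $1-2^{-x}\ge x/2$ on $[0,1]$, the resulting constant is at most
\[
2\Big(\frac2m\Big)^\gamma\sum_{j\ge0}2^{-\gamma j/m}\le\frac{8m^{1-\gamma}}\gamma.\qedhere
\]
\end{proof}

In the other direction, we recover independent copies of $Df(U,X_1)$ from the walk by conditioning.

\begin{prop}\label{lower}
For $f\in\LL$ we have $\Lambda_a(Df)\le18m^\gamma\Lambda_a^\nu(f)$ and $\Phi_N(Df)\le20m\,\Phi_N^\nu(f)$.
\end{prop}

\begin{proof}
Write $\Sigma_N=\Sigma_N(f)$. For $l\ge1$ put
\[
Y_l=\Sigma_{\tau_{3l+2}}-\Sigma_{\tau_{3l-1}},\qquad \Xi_l=(V_{3l},X_{\tau_{3l}+1}).
\]
Each $Z_k$ is uniform and independent of the times $\tau_i$, so $\E\|Y_l\|<\infty$. The vector $Y_l$ is a function of $(\Gamma_{3l-1},\Gamma_{3l},\Gamma_{3l+1})$, and $\Xi_l$ is a function of $\Gamma_{3l}$ with law $\mu\otimes\nu$. By Lemma \ref{cycles}, both $(Y_l,\Xi_l)$ and $(Y_l,V_{3l})$ satisfy the hypotheses of Lemma \ref{condlem}. We claim that
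\begin{equation}\label{extract}
\E(Y_1\mid\Xi_1)-\E(Y_1\mid V_3)=Df(\Xi_1).
\end{equation}

The part $\Sigma_{\tau_3}-\Sigma_{\tau_2}$ of $Y_1$ contributes nothing to the left side, because $X_{\tau_3+1}$ is independent of $(\Gamma_2,V_3)$. By stationarity, the pair $(\Sigma_{\tau_5}-\Sigma_{\tau_3},\Xi_1)$ has the law of $(\Sigma_{\tau_2},(U,X_1))$. By \eqref{mart},
\[
\Sigma_{\tau_2}=g(U)-g(V_2)+Df(U,X_1)+\sum_{k\ge1}I_{\{\tau_2>k\}}Df(Z_k,X_{k+1}).
\]
Here $g(V_2)$ has mean zero and is independent of $(U,X_1)$. The $k$th term of the series has mean zero given $U,X_1,\dots,X_k$ and the auxiliary variables. Its norm has expectation $\Pr(\tau_2>k)\,\E\|Df(U,X_1)\|$, which is summable in $k$. Thus
\[
\E(\Sigma_{\tau_2}\mid U,X_1)=g(U)+Df(U,X_1),\qquad \E(\Sigma_{\tau_2}\mid U)=g(U),
\]
and \eqref{extract} follows.

Since $\tau_{3n+2}/n\to3\E\tau\le9m$ a.s., we have
\[
\limsup_n\|Y_1+\dots+Y_n\|/a(n)\le(9m)^\gamma\Lambda_a^\nu(f).
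\]
Lemma \ref{condlem} and \eqref{extract} now give the first inequality. Together with stationarity, they also give
\[
\Phi_N(Df)\le2\,\E\max_{n\le N}\|\Sigma_{\tau_{3n}}\|
\le2\sum_{r\ge0}\E\Big(I_{\{\tau_{3N}>rN\}}\max_{n\le N}\|\Sigma_{rN+n}-\Sigma_{rN}\|\Big).
\]
The event $\{\tau_{3N}>rN\}$ depends only on $X_1,\dots,X_{rN}$ and the auxiliary variables, so it is independent of $(Z_{rN},X_{rN+1},X_{rN+2},\dots)$. The last expression is therefore at most $2(1+3\E\tau)\Phi^\nu_N(f)\le20m\,\Phi_N^\nu(f)$.
\end{proof}

\section{Proof of the theorems}

\subsection{Almost sure asymptotics}

\begin{proof}[Proof of Theorem \ref{thm4}]
Constancy was shown in Section \ref{secdec}.

(i) For $\gamma\ge1/2$ this follows from Proposition \ref{upper}. Suppose $\gamma<1/2$ and $\Lambda_a(f)<\infty$. Then each $f_i$ lies in $L^2(\mu)$ by (BC), and hence vanishes a.e.\ by the Hartman--Wintner law of the iterated logarithm. So both sides are zero.

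(ii) If $\Lambda^\nu_a(f)<\infty$, then $\|f(Z_k)\|=O(a(k))$ a.s. As $\tau_{2i}=O(i)$ a.s., also $\|f(V_{2i})\|=O(a(i))$. The $V_{2i}$ are independent and uniform, so (BC) gives $\int A(\|f\|)\dd\mu<\infty$.

(iii) We have $\|g(u)\|\le\int\|f(ux)\|\dd|\zeta|(x)$. Convexity and regular variation of $A$ give $\int A(\|g\|)\dd\mu<\infty$. By (BC) and \eqref{mart},
\begin{equation}\label{same}
\Lambda^\nu_a(f)=\Lambda_a^\nu(Df).
\end{equation}
Now apply Proposition \ref{upper} with $h=Df$, and Proposition \ref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{thm4} (i), (ii) and the Marcinkiewicz--Zygmund strong law.

For (ii), let $a(t)=\sqrt{2t\log\log t}$ for large $t$, so that $A(y)\sim y^2/(2\log\log y)$. By Theorem \ref{thm4} (ii) we may assume that the integral converges. If $\sigma(f)=\infty$, then $\Lambda_a(Df)=\infty$ by Strassen's converse to the law of the iterated logarithm \cite{Str}, and Theorem \ref{thm4} (iii) applies. Otherwise $Df(Z_k,X_{k+1})$ is a stationary, ergodic martingale difference sequence of finite variance $\sigma(f)^2$. Stout's law of the iterated logarithm for such sequences \cite{Sto} gives $\Lambda_a^\nu(Df)=\sigma(f)$, and \eqref{same} finishes the proof.
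\end{proof}

We record two obstructions, valid for arbitrary $\nu$. If $\nu$ is not spread out, then there is a Baire set $B$ with
\begin{equation}\label{ob1}
\mu(B)=0,\qquad S_k\in B\ \text{ for all }k\ge1\text{ a.s.}
\end{equation}
Suppose instead that $\nu(bH)=1$ for a proper closed subgroup $H$. Urysohn's lemma on $G/H$ gives a continuous function $\psi$ on $G$, constant on left cosets of $H$, with $\int\psi\dd\mu=0$ and $\psi(1)\ne0$. The continuous function $x\mapsto\sup_u|\psi(ux)-\psi(ub)|$ vanishes on $bH$, so
\begin{equation}\label{ob2}
\psi(S_{k+1})=\psi(S_kb)\ \text{ for all }k\ge0\text{ a.s.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Theorem \ref{thm4} gives (i)$\Rightarrow$(iv), the Hartman--Wintner theorem gives (iv)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is clear. If (i) fails, then (LLN) fails either for $I_B$ by \eqref{ob1}, or for $\psi$ by \eqref{ob2} with $b=1$.
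\end{proof}

\subsection{The reverse comparison}

The next lemma turns the condition on $\sigma$-compact subgroups into a coupling. It is a case of the duality for marginal problems studied by Kellerer \cite{Ke}; we give a direct proof.

\begin{lem}\label{coupling}
Suppose that no $\sigma$-compact subgroup of Haar measure zero carries $\lambda$. Then there are $L\ge1$ and possibly dependent variables $R_1,\dots,R_L$, each of law $\lambda$, such that the law of $R_1\cdots R_L$ is nonsingular.
\end{lem}

\begin{proof}
Fix $L$, and let $E$ be the Cartesian product of $L$ copies of $G$. Let $\pi_1,\dots,\pi_L$ be the coordinate maps on $E$, and $\pi_0=\pi_1\cdots\pi_L$ their product. Put $\lambda_0=\mu$ and $\lambda_1=\dots=\lambda_L=\lambda$. For $\phi\in C(E)$ let
\[
s_L(\phi)=\inf\Big\{\sum_{i=0}^L\int\phi_i\dd\lambda_i:\ 0\le\phi_i\in C(G),\ \phi\le\sum_{i=0}^L\phi_i\circ\pi_i\Big\}.
\]
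This functional is sublinear, and vanishes on nonpositive functions. By the Hahn--Banach and Riesz theorems, there is a positive measure $\rho$ on $E$ of mass $c=s_L(1)$ with $\int\phi\dd\rho\le s_L(\phi)$ for all $\phi$. Its images $\rho_i$ under $\pi_i$ satisfy $\rho_i\le\lambda_i$.

Suppose $c>0$. The measure $\rho+(1-c)^{1-L}\bigotimes_{i=1}^L(\lambda-\rho_i)$, with the second term omitted if $c=1$, has all marginals equal to $\lambda$. Its image under $\pi_0$ dominates the nonzero measure $\rho_0\le\mu$, so it is the required joint law.

It remains to exclude that $s_L(1)=0$ for all $L$. In that case, for each $L$ choose $\phi_{i,n}\ge0$ with $\sum_i\phi_{i,n}\circ\pi_i\ge1$ and $\sum_i\int\phi_{i,n}\dd\lambda_i\le2^{-n}$. The set $B_L$ on which $\phi_{1,n},\dots,\phi_{L,n}$ all tend to zero has $\lambda$-measure one. Every product of $L$ elements of $B_L$ lies in the $\mu$-null set where $\phi_{0,n}\not\to0$. By regularity and symmetry of $\lambda$, there is a symmetric $\sigma$-compact set $B\subseteq\bigcap_LB_L$ with $\lambda(B)=1$. The subgroup generated by $B$ is $\sigma$-compact and $\mu$-null, and it carries $\lambda$. This is a contradiction.
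\end{proof}

\begin{prop}\label{poincare}
If $\nu$ satisfies condition (i) of Theorem \ref{thm2}, then $\Theta(f)\le C\,\Theta(Df)$ for all $f\in\LL$. Here $\Theta$ is any $\Lambda_a$ or $\Phi_N$, and $C$ depends only on $\nu$.
\end{prop}

\begin{proof}
The hypothesis and \eqref{coset} show that $\nu$ and $\lambda$ are adapted, and that Lemma \ref{coupling} applies. Take $(R_1,\dots,R_L)$ as in that lemma, independent of $U$, and let $\lambda'$ be the law of the product. Each pair $(UR_1\cdots R_{i-1},R_i)$ has law $\mu\otimes\lambda$, as does $(UX_1,X_1^{-1}X_2)$. Therefore $g(UR_1\cdots R_i)-g(UR_1\cdots R_{i-1})$ has the law of
\[
g(UX_2)-g(UX_1)=Df(U,X_2)-Df(U,X_1).
\]
Telescoping and conditioning on $U$, we get $\Theta(g-T_{\lambda'}g)\le2L\,\Theta(Df)$, and likewise $\Theta(g-T_\lambda g)\le2\Theta(Df)$.

The measure $\theta=(\lambda+\lambda')/2$ is adapted and spread out. Lemma \ref{doeblin} for $\theta$ gives a finite signed measure $\zeta'$ with $g=T_{\zeta'}(g-T_\theta g)$. By \eqref{contr},
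\[
\Theta(f)\le2\Theta(g)\le4L\|\zeta'\|_{\TV}\,\Theta(Df).\qedhere
\]
\end{proof}

\begin{prop}\label{better}
Let $\nu$ be adapted and spread out, and suppose $\nu(bH)=1$ for a proper $\sigma$-compact subgroup $H$. Then there are a uniformly bounded $f\in\LL$ and a norming function $a$ such that $\Lambda_a^\nu(f)=0<\Lambda_a(f)$ and $\Phi_N^\nu(f)/\Phi_N(f)\to0$.
\end{prop}

\begin{proof}
If $\mu(H)>0$, then $H$ is open and closed. Take $g=I_H-\mu(H)$ and $f=g-Pg$. Then $Df(U,X_1)=0$ a.s., so $\Sigma_N(f)$ is bounded by \eqref{mart}. But $f$ is not a.e.\ zero, since $T_\zeta f=g$. The claims hold with $a(t)=\sqrt t$.

Now let $\mu(H)=0$. Fix $n\ge1$ and put $r=2^n$. Choose a compact symmetric set $K$ with $1\in K\subseteq H$ and $\nu(bK)\ge1-2^{-n}$. The product set $K^r\subseteq H$ is compact and null. So there is a symmetric, open, $\sigma$-compact set $O\supseteq K$ with $\mu(O^r)\le1/(2n)$. Choose a finite set $F_0$ with $F_0O=G$. For $F\subseteq F_0$ with $|F|\le n$, define
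\[
\phi_F=\frac1r\sum_{j=1}^rI_{FO^j}.
\]
Then $0\le\phi_F\le1$, $\int\phi_F\dd\mu\le1/2$, and $\phi_F=1$ on $FO$. If $y\in O$, then $u\in FO^j$ implies $uy\in FO^{j+1}$. By symmetry of $O$, it follows that $|\phi_F(uy)-\phi_F(u)|\le2^{-n}$ for all $u\in G$ and $y\in O$.

Let $g^{(n)}$ be the finite family of the functions $\phi_F-\int\phi_F\dd\mu$. Any $n$ points of $G$ lie in one of the sets $FO$, so
\begin{equation}\label{large}
\|g^{(n)}(u_1)+\dots+g^{(n)}(u_n)\|\ge n/2\qquad\text{for all }u_1,\dots,u_n\in G.
\end{equation}
On the other hand $\E\|g^{(n)}(UX_1)-g^{(n)}(Ub)\|\le2^{1-n}$, and hence
\begin{equation}\label{small}
\E\|g^{(n)}(UX_1)-Pg^{(n)}(U)\|\le2^{2-n}.
\end{equation}

Let $g$ be the union of the families $g^{(n)}$, and take $f=g-Pg$ and $a(t)=t$. By \eqref{large} and \eqref{contr}, both $\Lambda_a(f)$ and $\Phi_N(f)/N$ are at least $1/(2\|\zeta\|_{\TV})$. By \eqref{small}, deleting finitely many coordinates makes $\E\|Df(U,X_1)\|$ arbitrarily small. The ordinary strong law therefore gives $\Lambda_a(Df)=0$. Theorem \ref{thm4} (iii) yields $\Lambda_a^\nu(f)=0$, and then $\Phi_N^\nu(f)=o(N)$ by bounded convergence.
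\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} and of Theorem \ref{thm6} (ii)]
In Theorem \ref{thm2}, the implication (i)$\Rightarrow$(iii) follows from Theorem \ref{thm4} (i) and Propositions \ref{lower} and \ref{poincare}. Clearly (iii)$\Rightarrow$(ii). Condition (ii) implies (LLN), so $\nu$ is adapted and spread out by Theorem \ref{thm1}. Proposition \ref{better} then gives (i).

In Theorem \ref{thm6} (ii), sufficiency follows from Propositions \ref{lower} and \ref{poincare}, and necessity from Proposition \ref{better}.
\end{proof}

\subsection{Mean discrepancy}

\begin{proof}[Proof of Theorem \ref{thm6} (i)]
If some $\nu^{*k}$ has a bounded density, Lemma \ref{rule} (ii) gives a uniform rule bounded by an integer $m'$. There are then at most $2m'$ sets $J_{s,j}$, and Lemma \ref{cycles} gives $\Phi_N^\nu(f)\le2m'\Phi_N(f)$.

Conversely, assume that the inequality holds with a constant $C$. We may suppose that $G$ is infinite, so that points are $\mu$-null. Fix an integer $r>4C$. We shall prove that every Baire set $B_0$ satisfies
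\begin{equation}\label{holder}
\nu^{*r}(B_0)^3\le144r^6\mu(B_0).
\end{equation}
Granting this, $\nu^{*r}$ has a density $w$, and the choice $B_0=\{w>t\}$ gives $\mu(w>t)=O(t^{-3/2})$. Thus $w\in L^{4/3}$. By Young's inequality $w*w\in L^2$, and so $\nu^{*4r}$ has a bounded density.

Put $\alpha=\mu(B_0)$ and $\beta=\nu^{*r}(B_0)$, and suppose that \eqref{holder} fails. For $0\le i<j\le r$ let
\[
v_{ij}(y)=\iint I_{B_0}(xyz)\dd\nu^{*i}(x)\dd\nu^{*(r-j)}(z),
\]
and let $B=\bigcup_{i<j}\{v_{ij}>\beta/(2r^2)\}$. There are at most $r^2$ pairs $(i,j)$, and $\int v_{ij}\dd\mu=\alpha$. Hence $\mu(B)\le2r^4\alpha/\beta$. Further, $v_{ij}(S_i^{-1}S_j)$ is the conditional probability of $S_r\in B_0$ given $S_i^{-1}S_j$. So $\Pr(S_r\in B_0,\ S_i^{-1}S_j\notin B)\le\beta/(2r^2)$, and consequently
\begin{equation}\label{clique}
\Pr\big(S_i^{-1}S_j\in B\text{ for all }0\le i<j\le r\big)\ge\beta/2.
\end{equation}

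Let $N=(r+1)\lceil2/\beta\rceil\le6r/\beta$. The failure of \eqref{holder} gives $2\mu(B)<N^{-2}$. Choose an open $\sigma$-compact set $O\supseteq B\cup B^{-1}\cup\{1\}$ with $\mu(O)\le N^{-2}$. Call $(z_0,\dots,z_r)$ a \emph{cluster} if $z_i^{-1}z_j\in O$ for all $i,j$. By continuity, the entries of a cluster lie in an open $\sigma$-compact set $Q$ with $Q^{-1}Q\subseteq O$. The set of all clusters is $\sigma$-compact, so countably many such sets $Q_1,Q_2,\dots$ suffice for all clusters. Let $f_l=I_{Q_l}-\mu(Q_l)$, and note that $\mu(Q_l)\le\mu(O)\le N^{-2}$.

The number of points $U_1,\dots,U_N$ in any $Q_l$ is at most one plus the number of pairs $i<j\le N$ with $U_i^{-1}U_j\in O$. Therefore $\Phi_N(f)\le1+N^2\mu(O)\le2$.

Now cut $Z_1,\dots,Z_N$ into $\lceil2/\beta\rceil$ consecutive strings of length $r+1$. Whether a string is a cluster depends only on the steps within it, so these events are independent. By \eqref{clique}, at least one of them occurs with probability at least $1-e^{-1}>1/2$. In that case $\|\sum_{k=1}^Nf(Z_k)\|\ge r$. Thus $\Phi_N^\nu(f)\ge r/2>2C\ge C\Phi_N(f)$, a contradiction.
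\end{proof}

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume the stated condition on $\nu$, which implies that $\nu$ is adapted. Let $f$ be a bounded Borel function of mean zero. The sum $\sum_{k=1}^Nf(S_k)$ differs by at most $2\tau\sup|f|$ from $\sum_{k=0}^{N-1}f(S_{\tau+k})$, which is measurable and has the law of $\Sigma_N(f)$. By \eqref{mart} and the central limit theorem for stationary, ergodic, square integrable martingale differences \cite{Bi}, $N^{-1/2}\sum_{k=1}^Nf(S_k)$ converges in distribution to $\mathcal N(0,\sigma(f)^2)$.

To see when the variance vanishes (compare Boyer \cite[Section 3]{Bo}), write
\[
2\sigma(f)^2=\E\big(g(UX_2)-g(UX_1)\big)^2=\iint\big(g(uy)-g(u)\big)^2\dd\mu(u)\dd\lambda(y).
\]
If $\sigma(f)=0$, then the closed subgroup $\{y:g(\cdot\,y)=g\text{ in }L^2(\mu)\}$ carries $\lambda$. By \eqref{coset} it equals $G$. Hence $g=T_\mu g=0$, and $f=0$ a.e. This proves (CLT).

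Conversely, suppose first that $\nu$ is not spread out. Then $G$ is infinite. Take a nonzero continuous function of mean zero, and redefine it to be $1$ on the set $B$ of \eqref{ob1}. Its sums equal $N$ a.s., so (CLT) fails.

Suppose next that $\nu(bH)=1$ for a proper closed subgroup $H$. By \eqref{ob2}, the continuous function $f(u)=\psi(u)-\psi(ub)$ has bounded sums along the walk. If $f$ is not identically zero, it violates (CLT). Otherwise $\psi(S_k)=\psi(1)\neq0$ for all $k$ a.s., and $\psi$ violates (CLT).
\end{proof}

\end{document}
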